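# The exact shape of flat arrangement polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Yuan proved that the polynomial of a flat vector arrangement has trapezoidal coefficients. They later proved a quadratic inequality for these coefficients that is stronger than log-concavity. We strengthen that inequality by an explicit, sharp remainder term and determine all its equality cases. We also determine the plateau of the trapezoid exactly, in terms of Tukey depth, and prove a sharp inequality in the opposite direction. One application is a formula for the number of maximal coefficients of the Alexander polynomial of a special alternating link.

## 1. Introduction

A *flat arrangement* of rank $d\ge2$ is a spanning family $A=(a_1,\dots,a_N)$ in $\mathbb R^d$ on which some linear functional is identically $1$. Put $n=d-1$ and $r=N-d$. After a volume-preserving change of coordinates, $a_i=(p_i,1)$, where the points $p_i$ affinely span $\mathbb R^n$. Points may repeat and are counted with multiplicity.

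Fix a generic $\rho\in\mathbb R^N$. For a basis $B$, let $\ell_B$ be the affine function with $\ell_B(p_i)=\rho_i$ for $i\in B$. Let $\operatorname{Ext}(B)=\{j\notin B:\rho_j>\ell_B(p_j)\}$. The polynomial of Li and Postnikov [KMP, §3] is
$$f_A(t)=\sum_B|\det A_B|\,t^{|\operatorname{Ext}(B)|}=\sum_{k=0}^r c_kt^k .$$
It does not depend on $\rho$. We set $c_k=0$ outside $0\le k\le r$.

### Previous results

Hafner, Mészáros and Vidinas [HMV] proved log-concavity for Alexander polynomials of special alternating links. Kálmán, Mészáros and Postnikov [KMP] realized these polynomials as $f_A$, and asked whether every $f_A$ is trapezoidal. Gao and Yuan [GY1] proved that it is: the $c_k$ are positive and palindromic, and they increase strictly up to a central plateau.

Log-concavity of every $f_A$ was then proved independently by Gao and Yuan [GY2] and by Setiabrata [Set]. The strongest result I know is [GY2, Theorem 1.1]:
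$$D_k:=d\,c_k^2-c_k(c_{k-1}+c_{k+1})-(d-2)c_{k-1}c_{k+1}\ \ge\ 0\qquad(0\le k\le r).\tag{1}$$
This is an analogue of a matroid inequality of Berget, Spink and Tseng [BST]. It implies that $c_k^{1/(d-1)}$ is concave, and that $c_k^2=c_{k-1}c_{k+1}$ only when the three terms are equal. It leaves open when equal terms occur and when (1) is tight.

### New results

A *wall* is an oriented hyperplane $H=\{x:u_H\cdot x=o_H\}$, with $|u_H|=1$, that is affinely spanned by some of the $p_i$. Let $s_+(H)$ and $s_-(H)$ count the points with $u_H\cdot p_i>o_H$ and $u_H\cdot p_i<o_H$. The points on $H$ form a flat arrangement $A_H$, normalized by Euclidean volume in $H$. Call $H$ a *$k$-wall* if
$$s_+(H)\le k\quad\text{and}\quad s_-(H)\le r+1-k.$$

When $s_+(H)\ge1$, let $\Pi_H$ be the pyramid over $\operatorname{conv}A_H$ whose apex is a nearest point $p_i$ on the positive side. For $j\ge 1$ put
$$\beta_j=n!\sum_{H:\ s_+(H)=j}\operatorname{vol}_n(\Pi_H).$$

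**Theorem A (remainder term).** For $0\le k\le r$,
$$(d\,c_k-c_{k+1})\,D_k\ \ge\ c_k\,\beta_{k+1}^2 .\tag{2}$$
Consequently
$$D_k\ \ge\ \tfrac1d\max(\beta_{k+1},\beta_{r-k+1})^2.\tag{3}$$

For points in general position, the right side of (3) is positive for every $k$. The constant $1/d$ and the exponent $2$ are both optimal.

**Theorem B (equality in (1)).** Let $d\ge3$ and $0\le k\le r$. The following are equivalent.

(a) $D_k=0$.

(b) There is $\lambda>0$ such that $c_{k+1-s_+(H)}(A_H)=\lambda\,c_{k-s_+(H)}(A_H)$ for every wall $H$.

(c) Consider the facets of the zonotope $\sum_i[0,a_i]$ on which the last coordinate takes both values $k+1$ and $k+d-1$. Their hyperplanes have a common point or are parallel to a common line.

For $d=2$ we show that $D_k=c_k\beta_{k+1}$, which settles that case.

The *Tukey depth* of $p\in\mathbb R^n$ is the least number of points $p_i$ in a closed half-space containing $p$. Let $\tau$ be the maximum depth over all $p\in\mathbb R^n$. Put $\varepsilon_r=1$ for even $r$ and $\varepsilon_r=2$ for odd $r$.

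**Theorem C (the exact trapezoid).** For $1\le k\le r/2$, the following are equivalent:

(i) $c_{k-1}=c_k$;

(ii) the $k$-walls have a common point;

(iii) $\tau\ge r+2-k$.

Hence $f_A$ has exactly $\max(2\tau-r-1,\ \varepsilon_r)$ maximal coefficients.

For example, a configuration $\pm q_1,\dots,\pm q_m$ of nonzero points has $\tau=m$, so it has exactly $d-1$ maximal coefficients. Section 6 gives explicit formulas for bipartite graphs, special alternating links and Eulerian digraphs.

**Theorem D (a reverse inequality).** Every flat arrangement satisfies
$$\sum_k(k-r/2)^2c_k\ \ge\ \frac r4\sum_kc_k,$$
with equality if and only if $f_A=c_0(1+t)^r$. In particular, $f_A$ is ultra log-concave only when $f_A=c_0(1+t)^r$.

This does not follow from (1). The sequence $(1,3,1)$ satisfies (1) for every $d\ge3$, but violates Theorem D.

The proofs of Theorems A–C build on the mixed-volume formula of [GY2]. Theorems B and C also use Shenfeld and van Handel's description of the extremals of the Alexandrov–Fenchel inequality [SvH].

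## 2. Walls and mixed volumes

For induction we allow configurations in $\mathbb R^0$. There a nonempty set has volume $1$, and $f_A=1+t+\dots+t^{N-1}$. Put
$$\sigma_k(H)=c_{k-s_+(H)}(A_H).$$
The degree of $f_{A_H}$ is $r+1-s_+(H)-s_-(H)$. So $\sigma_k(H)$ is positive when $H$ is a $k$-wall, and is zero otherwise.

**Lemma 1.** We have $c_0=n!\operatorname{vol}_n(\operatorname{conv}\{p_i\})$ and, for every $k$,
$$c_k-c_{k-1}=\sum_Ho_H\,\sigma_k(H).\tag{4}$$

*Proof.* Delete each point independently with probability $t\in[0,1)$, and let $X$ be the surviving configuration. If $X$ spans, the upper faces of its lift by $\rho$ triangulate $\operatorname{conv}X$. A basis $B$ is a cell exactly when all of $B$ survives and all of $\operatorname{Ext}(B)$ is deleted. Therefore
$$n!\,\mathbb E\operatorname{vol}_n(\operatorname{conv}X)=(1-t)^{n+1}f_A(t).$$
Setting $t=0$ gives the first claim.

For every $X$,
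$$n\operatorname{vol}_n(\operatorname{conv}X)=\sum_H o_H\operatorname{vol}_{n-1}(\operatorname{conv}(X\cap H)),$$
where the sum is over walls with no point of $X$ on the positive side. If $X$ spans, this is the usual facet formula. If $X$ has dimension $n-1$, two terms cancel. Otherwise all terms vanish.

Take expectations, and apply the first display to $A$ and to each $A_H$. This gives $(1-t)f_A(t)=\sum_Ho_Ht^{s_+(H)}f_{A_H}(t)$, which is (4). ∎

For $0\le j\le N$, let
$$P_j=P_j(A)=\Big\{\sum_i\xi_ip_i:\ 0\le\xi_i\le1,\ \sum_i\xi_i=j\Big\}.$$
This polytope is full-dimensional when $0<j<N$. For a unit vector $u$, list the numbers $u\cdot p_i$ as $x_1(u)\ge\dots\ge x_N(u)$. The support function of $P_j$ is $h_j=x_1+\dots+x_j$. A wall $H$ is a $k$-wall exactly when
$$x_{k+1}(u_H)=\dots=x_{k+n}(u_H)=o_H.\tag{5}$$

Write $V$ for mixed volume, normalized by $V(X,\dots,X)=\operatorname{vol}_n(X)$. Formula (7) below is due to Gao and Yuan [GY2]. We need its local form (6), so we prove the two together.

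**Lemma 2.** For $0\le k\le r+1$ and every nonempty compact convex set $X$,
$$V(X,P_{k+1},\dots,P_{k+n-1})=\frac1n\sum_Hh_X(u_H)\,\sigma_k(H).\tag{6}$$
For $-1\le k\le r+1$,
$$c_k=V(P_{k+1},\dots,P_{k+n}).\tag{7}$$

*Proof.* First we show that (6) implies (7) in the same dimension. Let $v_k$ be the right side of (7). Since $P_0$ is a point, $v_{-1}=0$. On a $k$-wall, $h_{k+n}(u_H)-h_k(u_H)=no_H$ by (5). So (6) and (4) give $v_k-v_{k-1}=c_k-c_{k-1}$.

We prove (6) by induction on $n$. For $n=1$ there is one $k$-wall for each normal $\pm1$, and it has $\sigma_k=1$. Then (6) is the formula for the length of $X$.

Let $n\ge2$. By [Sch, §5.1], the left side of (6) equals
$$\frac1n\sum_u h_X(u)\,V_{n-1}(P_{k+1}^u,\dots,P_{k+n-1}^u),$$
where $P^u$ is the face of $P$ with outer unit normal $u$.

If $x_j(u)>x_{j+1}(u)$, then $P_j^u$ is a point. Otherwise $P_j^u$ is a translate of $P_{j-s}(A')$, where $A'$ consists of the points at level $x_j(u)$ and $s$ counts the points above that level. Hence the term of $u$ vanishes unless $x_{k+1}(u)=\dots=x_{k+n}(u)$ and the points at this level span a hyperplane $H$. In that case $H$ is a $k$-wall. The mixed volume of the faces is then $\sigma_k(H)$, by (7) for $A_H$. ∎

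Now let $n\ge2$ and fix $0\le k\le r$. Put
$$M=P_k,\qquad K=P_{k+1},\qquad L=P_{k+n},\qquad \langle X,Y\rangle=V(X,Y,P_{k+2},\dots,P_{k+n-1}).$$
Formula (6), applied at $k$ and at $k+1$, says that
$$n\langle X,K\rangle=\sum_Hh_X(u_H)\sigma_k(H),\qquad n\langle X,L\rangle=\sum_Hh_X(u_H)\sigma_{k+1}(H).\tag{8}$$

**Lemma 3.** We have $\langle M,K\rangle=c_{k-1}$, $\langle K,L\rangle=c_k$, and
$$n\langle K,K\rangle=c_k+(n-1)c_{k-1},\qquad n\langle L,L\rangle=c_k+(n-1)c_{k+1},$$
$$n\langle M,L\rangle=d\,c_k-c_{k+1}-\beta_{k+1}.\tag{9}$$
In particular,
$$n^2\big(\langle K,L\rangle^2-\langle K,K\rangle\langle L,L\rangle\big)=(n-1)D_k.\tag{10}$$

*Proof.* The first two values are instances of (7). At the normal of a $k$-wall, $h_K=h_M+o_H$. At the normal of a $(k+1)$-wall, $h_L=h_K+(n-1)o_H$. The next two values now follow from (8) and (4), and (10) follows by expansion.

For (9), let $H$ be a $(k+1)$-wall. If $s_+(H)\le k$, then $x_{k+1}(u_H)=o_H$. If $s_+(H)=k+1$, then $x_{k+1}(u_H)-o_H$ is the height of $\Pi_H$, and $\sigma_{k+1}(H)=c_0(A_H)$ is $(n-1)!$ times the volume of its base. Using (4), we obtain
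$$\sum_Hx_{k+1}(u_H)\sigma_{k+1}(H)=c_{k+1}-c_k+\beta_{k+1}.$$
Since $x_{k+1}=h_K-h_M$, the left side equals $nc_k-n\langle M,L\rangle$. ∎

Identity (10) and the Alexandrov–Fenchel inequality give (1), as in [GY2]. The improvement comes from the third body $M$ and identity (9).

## 3. Proof of Theorem A

Write $a=c_{k-1}$, $b=c_k$, $c=c_{k+1}$, $\beta=\beta_{k+1}$, $D=D_k$ and $e=db-c$.

If $n=1$, then (4) gives
$$2b-a-c=\sum_{u=\pm1}\big(x_{k+1}(u)-x_{k+2}(u)\big)=\beta.$$
Thus $D=b\beta$ and $\beta\le e$, which proves (2).

Let $n\ge2$. We use the three-body form of the Alexandrov–Fenchel inequality [Sch, §7.4]:
$$\big(\langle K,M\rangle\langle K,L\rangle-\langle K,K\rangle\langle M,L\rangle\big)^2\le\big(\langle K,M\rangle^2-\langle K,K\rangle\langle M,M\rangle\big)\big(\langle K,L\rangle^2-\langle K,K\rangle\langle L,L\rangle\big).$$
Both factors on the right are nonnegative, and the first is at most $a^2$. Put $\kappa=b+(n-1)a>0$. Multiplying by $n^4$ and using Lemma 3 gives
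$$\big(n^2ab-\kappa(e-\beta)\big)^2\le n^2(n-1)a^2D.$$
Direct expansion shows that
$$\kappa e=n^2ab+D.\tag{11}$$
So the left side of the preceding inequality is $(\kappa\beta-D)^2$, and
$$\kappa\beta\le\sqrt D\,\big(\sqrt D+n\sqrt{n-1}\,a\big).$$
By Cauchy–Schwarz and (11),
$$\big(\sqrt D+n\sqrt{n-1}\,a\big)^2\le\big(b+(n-1)a\big)\Big(\frac Db+n^2a\Big)=\frac{\kappa^2e}{b}.$$
Hence $b\beta^2\le eD$, which is (2).

In both cases, (3) follows from $D\ge0$, $e\le db$ and $D_k=D_{r-k}$. ∎

**General position.** Formula (6) shows that $(k+1)$-walls exist for $0\le k\le r$. In general position, each of them has $s_+=k+1$. So $\beta_{k+1}>0$.

**Sharpness.** For the $d$ vertices of a simplex, $D_0=dc_0^2$ and $\beta_1=dc_0$. So the constant in (3) is attained.

For the exponent, take the points $(1,0),(0,1),(-1,-1)$, together with three copies of each endpoint of the segment $T=[(0,0),(\delta,-\delta)]$, where $\delta>0$ is small. Then $x_3=h_T$, so $P_3=P_2+T$. By (10), $D_1=4V(P_2,T)^2=O(\delta^2)$. The wall through $T$ shows that $\beta_2\ge\delta$. The coefficients stay bounded above and away from zero as $\delta\to0$. So no smaller power of $\beta_{k+1}$ can bound $D_k$ from below.

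## 4. Proof of Theorem B

We use the following case of [SvH, Corollary 2.16].

> Let $\mathcal Q=(Q_1,\dots,Q_{n-2})$, $K$ and $L$ consist of full-dimensional polytopes in $\mathbb R^n$. Suppose that $V(K,L,\mathcal Q)^2=V(K,K,\mathcal Q)V(L,L,\mathcal Q)$. Then there are $\lambda>0$ and $v\in\mathbb R^n$ such that $h_L(u)=\lambda h_K(u)+v\cdot u$ on the support of the mixed area measure $S(\mathbb B,\mathcal Q;\cdot)$, where $\mathbb B$ is the unit ball.

For $n=2$ this is the equality case of Minkowski's inequality. The support in question contains the support of $S(X,\mathcal Q;\cdot)$ for every convex body $X$ [Sch, §7.6].

Let $\mathcal W$ be the set of walls that are $k$-walls or $(k+1)$-walls. Since $s_++s_-\le r+1$ for every wall, $\mathcal W$ consists exactly of the walls with $s_+\le k+1$ and $N-s_-\ge k+n$. A wall in $\mathcal W$ is determined by its normal, because $o_H=x_{k+2}(u_H)$.

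Suppose $D_k=0$. By (10), the quoted theorem applies. By (8), the measures $S(K,\mathcal Q;\cdot)$ and $S(L,\mathcal Q;\cdot)$ have masses $\sigma_k(H)$ and $\sigma_{k+1}(H)$ at the normals of the walls $H\in\mathcal W$. We obtain
$$h_L(u_H)=\lambda h_K(u_H)+v\cdot u_H\qquad(H\in\mathcal W).\tag{12}$$
Integrating the relation of the quoted theorem against $S(X,\mathcal Q;\cdot)$ also gives
$$\langle X,L\rangle=\lambda\langle X,K\rangle\quad\text{for every convex body }X.\tag{13}$$

**(a) ⇔ (b).** Differences of support functions are dense in the continuous functions on the sphere. So (13) and (8) give $\sigma_{k+1}=\lambda\sigma_k$ on $\mathcal W$. Both sides vanish on all other walls, so (b) holds. Conversely, (b) gives (13) by (8). Taking $X=K$ and $X=L$ then gives $D_k=0$ by (10).

**(a) ⇔ (c).** Put $m_H=\sum_i\max(u_H\cdot p_i-o_H,0)$. The facets of the zonotope correspond to the walls. The facet of $H$ lies in the hyperplane
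$$\{(x,s):u_H\cdot x-o_Hs=m_H\},$$
and its last coordinate ranges over $[s_+(H),\,N-s_-(H)]$. So (c) says that the vectors $(u_H,o_H,m_H)$, $H\in\mathcal W$, lie in a proper subspace of $\mathbb R^{n+2}$.

For $H\in\mathcal W$ we have
$$h_K(u_H)=m_H+(k+1)o_H,\qquad h_L(u_H)=m_H+(k+n)o_H.\tag{14}$$
This change of variables is invertible because $n\ge2$. So (c) is equivalent to a relation
$$\alpha h_K(u_H)+\alpha'h_L(u_H)=v\cdot u_H\qquad(H\in\mathcal W)$$
with $(\alpha,\alpha',v)\ne0$. If $D_k=0$, then (12) is such a relation.

Conversely, suppose such a relation holds. If $\alpha=\alpha'=0$, then $v\neq0$, and (8) gives $\langle[0,v],K\rangle=0$. This is impossible, because all the other bodies in this mixed volume are full-dimensional. So $(\alpha,\alpha')\ne0$.

Sum the relation against $\sigma_k$ and against $\sigma_{k+1}$. The linear term contributes zero, by (8) with $X=\{v\}$. Thus $(\alpha,\alpha')$ lies in the kernel of the Gram matrix of $K$ and $L$. By (10), $D_k=0$. ∎

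## 5. Proof of Theorem C

**(i) ⇒ (ii).** If $n=1$, the two $k$-walls are the points $x_{k+1}(1)$ and $-x_{k+1}(-1)$. Their difference is $c_k-c_{k-1}$ by (4), so they coincide.

Let $n\ge2$. By trapezoidality, (i) makes the coefficients constant from index $k-1$ to index $r-k+1$. This range includes $k+1$. Hence $D_k=0$ and $\langle K,K\rangle=\langle K,L\rangle$, so $\lambda=1$ in (13). Now (12) and (14) give $(n-1)o_H=v\cdot u_H$ for every $k$-wall. So every $k$-wall contains $v/(n-1)$.

**(ii) ⇒ (i).** Move the common point to the origin and apply (4).

**(iii) ⇒ (ii).** Each open side of a $k$-wall contains at most $\max(k,r+1-k)=r+1-k$ points. So a point of depth at least $r+2-k$ lies on every $k$-wall.

**(ii) ⇒ (iii).** Move the common point to the origin, and suppose that its depth is at most $r+1-k$. We construct a $k$-wall that misses the origin.

For $y\in\mathbb R^n$, put
$$s(y)=\#\{i:y\cdot p_i>1\},\qquad \bar s(y)=\#\{i:y\cdot p_i\ge1\}.$$
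By assumption, some open half-space avoiding the origin contains at least $N-(r+1-k)=n+k$ points. Scaling its normal gives a vector $y$ with $\bar s(y)\ge n+k$. Also $s(0)=0$.

Consider the arrangement of affine hyperplanes $\{y:y\cdot p_i=1\}$, for $p_i\ne0$. Their normals span $\mathbb R^n$, so the closure of every face contains a vertex. Passing from a face to such a vertex does not increase $s$ and does not decrease $\bar s$. Thus there is a vertex with $s=0$ and a vertex with $\bar s\ge n+k$.

The graph of vertices and bounded edges of this arrangement is connected. Indeed, each closed chamber is a pointed polyhedron and so has a connected graph, and adjacent chambers share a vertex.

Follow a path from the first vertex to the second, and let $y'$ be the first vertex on it with $\bar s(y')\ge n+k$. We claim that $s(y')\le k$. This is clear if $y'$ is the initial vertex. Otherwise, let $y$ be its predecessor.

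No hyperplane crosses the interior of the edge $yy'$, so every index counted by $s(y')$ is counted by $\bar s(y)$. The edge lies on at least $n-1$ hyperplanes, whose indices are counted by $\bar s(y)$ but not by $s(y')$. Hence
$$s(y')\le\bar s(y)-(n-1)\le k.$$

Since $y'$ is a vertex, $H=\{x:y'\cdot x=1\}$ contains $n$ linearly independent points $p_i$, so it is a wall. It has $s_+(H)\le k$ and $s_-(H)=N-\bar s(y')\le r+1-k$. So $H$ is a $k$-wall missing the origin, a contradiction.

**Counting the maxima.** Every point of $\mathbb R^n$ lies off some wall, for instance a facet hyperplane of a basis simplex. Hence $\tau\le N-n=r+1$.

If $2\tau\ge r+4$, the equivalence shows that the maximal coefficients have indices $r+1-\tau,\dots,\tau-1$. Their number is $2\tau-r-1\ge3$. Otherwise the coefficients increase strictly up to the middle, so there are $\varepsilon_r$ maxima. In this case $2\tau-r-1\le\varepsilon_r$ by parity. ∎

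## 6. Graphs and links

For a connected bipartite multigraph $G$, the vectors $\mathbf e_u-\mathbf e_v$, one for each edge $uv$ with $u$ black, form a flat arrangement $A_G$ in their span. Here $r=|E|-|V|+1$. If $G$ is the Seifert graph of a connected special alternating diagram, then $f_{A_G}(t)$ is the Alexander polynomial $\Delta(-t)$ of the link, up to a unit [KMP].

**Corollary E.** Let $G$ have at least one edge, and let $m$ be the largest number of edges joining two vertices. Then $f_{A_G}$ has exactly $\max(2m-r-1,\varepsilon_r)$ maximal coefficients.

In particular, consider a special alternating diagram of a knot of genus $g$, and let $m$ be the largest number of crossings joining two Seifert circles. Then the number of Alexander coefficients of maximal absolute value is
$$\max\big(1,\ 2(m-g)-1\big).$$

*Proof.* If $G$ has two vertices, then $f_{A_G}=1+\dots+t^{m-1}$ and the claim holds. Otherwise Theorem C applies. Clearly $\tau\ge m$. So it suffices to show that $2\tau\ge r+4$ implies $m\ge\tau$.

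Let $p\in\mathbb R^V$ be a point of the affine span of $A_G$ with depth $\tau$, and let $U\subseteq V$ be its support. By separation, $p$ stays in the convex hull when fewer than $\tau$ edges are deleted. Each coordinate has a fixed sign on $A_G$. So a convex representation of $p$ uses only edges of $G[U]$, and it uses an edge at every vertex of $U$. Therefore $G[U]$ has minimum degree at least $\tau$.

Let $q$ be the size of the larger colour class of $U$. The cycle rank of $G[U]$ is at most $r$, so
$$r\ge q\tau-2q+1.$$
If $q\ge2$, this gives $r\ge2\tau-3\ge r+1$, which is absurd. So $U$ consists of two vertices joined by at least $\tau$ edges.

For a knot, $r=2g$, which gives the last statement. ∎

For example, the knot $7_3$ has $g=2$, $m=4$ and coefficients $2,3,3,3,2$. The conjectured Hirasawa–Murasugi bound on the plateau is trivial for special alternating links [AJK]. Corollary E determines the plateau for all of them.

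Next let $\Gamma$ be a connected loopless Eulerian digraph with $\nu\ge2$ vertices. A cycle of the underlying multigraph, with a direction of traversal, defines a circulation equal to $+1$ on its forward arcs and $-1$ on its backward arcs. Let $\ell(\Gamma)$ be the least $\ell$ for which the all-ones circulation is a nonnegative combination of such cycles, each with at most $\ell$ forward arcs.

**Corollary F.** The Murasugi–Stoimenow polynomial of $\Gamma$ has exactly $\max(2\ell(\Gamma)-\nu,\ \varepsilon_{\nu-1})$ maximal coefficients.

*Proof.* By [KMP, Theorem 5.3], this polynomial is $f_A$ for the cographic arrangement of $\Gamma$. Here $r=\nu-1$, and the affine functions on the configuration are the real circulations. If the rank is $1$, then $\Gamma$ is a directed cycle, $\ell(\Gamma)=\nu$, and the claim holds. Otherwise it suffices to show that $\tau=\ell(\Gamma)$.

A point $p$ has depth greater than $\ell$ exactly when $w(p)\le0$ for every affine function $w$ that is positive on at most $\ell$ of the points. These functions generate a polyhedral cone. By Farkas' lemma, $\tau\le\ell$ exactly when this cone contains the constant function $1$.

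Every circulation is a nonnegative combination of cycles whose signs agree with its own. So the cone is generated by the cycles with at most $\ell$ forward arcs. ∎

## 7. Proof of Theorem D

For $r\le1$, palindromicity gives $f_A=c_0(1+t)^r$, and equality holds. Let $r\ge2$.

Let $b_1,\dots,b_N\in\mathbb R^r$ be the Gale dual of $A$, that is, the columns of a matrix whose rows form a basis of $\ker A$. Flatness gives $\sum_ib_i=0$. Complementary maximal minors of the two matrices agree up to sign and a common factor, so we may normalize
$$|\det A_B|=|\det(b_j)_{j\notin B}|.$$
Put $\bar\rho=\sum_i\rho_ib_i$. For every basis $B$,
$$\bar\rho=\sum_{j\notin B}\big(\rho_j-\ell_B(p_j)\big)b_j.$$
Thus $|\operatorname{Ext}(B)|$ is the number of positive coordinates of $\bar\rho$ in the basis $(b_j)_{j\notin B}$. By genericity, none of these coordinates vanishes.

**The case $r=2$.** Let $Q$ be the convex polygon obtained by joining the nonzero $b_i$ end to end in angular order. The coordinates of $\bar\rho$ in a basis $b_i,b_j$ have opposite signs exactly when $b_i$ and $b_j$ lie on the same side of the line $\mathbb R\bar\rho$.

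The vectors on one side form a boundary chain of $Q$. By the shoelace formula, the region between this chain and its chord has area $\frac12\sum|\det(b_i,b_j)|$, summed over unordered pairs on that side. Adding the two sides gives $c_1=2\operatorname{area}(Q)$.

The polygon $Q-Q$ is a translate of $\sum_i[0,b_i]$, whose area is $f_A(1)$. So the Brunn–Minkowski inequality gives
$$f_A(1)\ge4\operatorname{area}(Q)=2c_1.\tag{15}$$
Equality holds exactly when $Q$ is centrally symmetric. Equivalently, the $b_i$ on each line through the origin sum to zero.

**The inequality.** Count, with weight $|\det A_B|$, the triples $(B,i,j)$ with $i\in\operatorname{Ext}(B)$ and $j\notin B\cup\operatorname{Ext}(B)$. Group them by the spanning $(d+2)$-set $T=B\cup\{i,j\}$, and apply (15) to each subarrangement $A_T$:
$$\sum_kk(r-k)c_k=\sum_Tc_1(A_T)\le\frac12\sum_Tf_{A_T}(1)=\frac12\binom r2f_A(1).$$
Since $k(r-k)=r^2/4-(k-r/2)^2$, this is the claimed inequality.

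**Equality.** The binomial case gives equality. Conversely, suppose equality holds, so that (15) is tight for every $A_T$. Call a subspace spanned by some of the $b_i$ a *flat*, and put $\Sigma(F)=\sum_{b_i\in F}b_i$.

The Gale dual of $A_T$ is the image of $(b_i)_{i\in T}$ modulo the span of $(b_j)_{j\notin T}$. Every flat of dimension $r-2$ arises as such a span. So $\Sigma(F')\in F$ whenever $F\subset F'$ are flats of dimensions $r-2$ and $r-1$. For fixed $F'$ these flats $F$ intersect in $0$, so $\Sigma(F')=0$.

Now use downward induction on dimension. A flat $F$ of codimension at least $2$ is covered by flats $F_1,\dots,F_q$ with $q\ge2$, and these partition the $b_i$ outside $F$. Hence
$$0=\sum_ib_i=\Sigma(F)+\sum_{j=1}^q\big(\Sigma(F_j)-\Sigma(F)\big)=(1-q)\Sigma(F).$$
So $\Sigma$ vanishes on every flat.

In particular, on each line the vectors pointing in the two directions have equal total length. Group the Gale bases by the $r$ lines they span. Each group contributes a multiple of $(1+t)^r$ to $f_A$. Therefore $f_A=c_0(1+t)^r$.

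**Ultra log-concavity.** Suppose $c_k/\binom rk$ is log-concave. Being symmetric, it is a nonincreasing function of $|k-r/2|$. Chebyshev's association inequality for the binomial distribution gives $\sum_k(k-r/2)^2c_k\le\frac r4\sum_kc_k$. So equality holds, and $f_A=c_0(1+t)^r$. ∎
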